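\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\Ha{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Minkowski inequality in nonpositive curvature]{On the Minkowski inequality in Cartan--Hadamard four-manifolds and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Among convex hypersurfaces of Euclidean space with given area, spheres have the least total mean curvature. We prove that the same lower bound holds in every Cartan--Hadamard manifold of dimension four, and in every symmetric or locally conformally flat one of higher dimension. Equality holds only for flat balls. The main step is to show that, in any dimension, the total curvature inequality implies the Minkowski inequality.
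\end{abstract}

\maketitle

\section{Introduction}

In 1903 Minkowski \cite{Mi} proved that the round sphere has the least total mean curvature among convex surfaces of given area. For a convex hypersurface $\Gamma$ of $\R^{n+1}$ the inequality reads
\begin{equation}\label{Mink}
\M(\Gamma)\geq n\,\omega_n^{1/n}\A(\Gamma)^{(n-1)/n}.
\end{equation}
Here $\A$ is the area, $\M$ is the integral of the sum of the principal curvatures, and $\omega_n$ is the area of the unit $n$-sphere.

It is natural to ask whether (\ref{Mink}) remains true in a {\it Cartan--Hadamard manifold} $M^{n+1}$, that is, a complete simply connected manifold of nonpositive sectional curvature. A {\it convex hypersurface} of $M$ is the boundary of a compact convex set with interior points. If it is not smooth, its curvature integrals are defined as the limits of those of its outer parallel hypersurfaces. The Euclidean proofs do not carry over. There is no Brunn--Minkowski theory in $M$, and along the inverse mean curvature flow used in \cite{GL} the ambient curvature enters with the wrong sign.

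Ghomi and Spruck \cite{GS2} settled the question in dimension three, by contracting the surface with the harmonic mean curvature flow and applying the Gauss--Bonnet theorem. Their estimate for negatively curved spaces was refined by Hong \cite{Ho}. In higher dimensions the substitute for the Gauss--Bonnet theorem is the {\it total curvature inequality}
\begin{equation}\label{TC}
\G(\Gamma)\geq\omega_n,
\end{equation}
where $\G$ is the integral of the product of the principal curvatures. This inequality is known to imply the Euclidean isoperimetric inequality \cite{Kl,GS1}. After the partial results of \cite{G1,G2}, it was recently established in \cite{T} for several large classes of manifolds (see Theorem \ref{ThT} below).

Our main result is the following. As far as we know, it is new for each of the three classes.

\begin{theorem}\label{Th1}
Let $M^{n+1}$, $n\geq3$, be a Cartan--Hadamard manifold which has dimension four, or is a symmetric space, or is locally conformally flat. Then:
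\begin{enumerate}
\item Every convex hypersurface $\Gamma\subset M$ satisfies {\rm(\ref{Mink})}.
\item Equality holds if and only if $\Gamma$ bounds a domain isometric to a Euclidean ball.
\end{enumerate}
\end{theorem}

No smoothness or strict convexity of $\Gamma$ is assumed. The hypothesis on $M$ is used only through (\ref{TC}), which we quote from \cite{T}. What we prove is a general implication.

\begin{theorem}\label{Th2}
Let $M^{n+1}$, $n\geq2$, be a Cartan--Hadamard manifold, and let $g:[0,\infty)\to(0,\infty)$ be continuous. If $\G(\Gamma)\geq g(\A(\Gamma))$ for all convex hypersurfaces $\Gamma\subset M$, then all of them satisfy
\begin{equation}\label{profile}
\M(\Gamma)\geq n\left(\int_0^{\A(\Gamma)}g(a)^{1/(n-1)}\,da\right)^{(n-1)/n}.
\end{equation}
In particular, if {\rm(\ref{TC})} holds in $M$, so does {\rm(\ref{Mink})}. In that case, for $n\geq3$, equality in {\rm(\ref{Mink})} holds exactly when $\Gamma$ bounds a domain isometric to a Euclidean ball.
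\end{theorem}

\begin{remark}
If $n=2$ and the curvature of $M$ is at most $-b^2$, the Gauss--Bonnet theorem allows $g(a)=4\pi+b^2a$. Then (\ref{profile}) is the inequality $\M^2\geq16\pi\A+2b^2\A^2$ of \cite{GS2}. For an arbitrary Cartan--Hadamard manifold of dimension at least five, we obtain (\ref{Mink}) only under the assumption (\ref{TC}).
\end{remark}

The proof uses no flow. Its scheme is that of Almgren \cite{Al} and Kleiner \cite{Kl} for the isoperimetric problem: we take an extremal object and bound its total curvature from above by means of the first variation. In our case the extremal is a convex set minimizing the deficit in (\ref{profile}). After scaling, its first variation formally gives $2\sigma_2\leq(n-1)\sigma_1$, where $\sigma_k$ denotes the $k$-th elementary symmetric function of the principal curvatures. Newton's inequalities would then give
\begin{equation}\label{key}
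n\,\G\leq\M .
\end{equation}

However, the minimizer may have flat pieces, edges and vertices, it may have empty interior, and most variations destroy its convexity. In section 3.1 we construct inward variations which preserve convexity. In section 3.2 we use them to show that vertices carry no total curvature, and to obtain the first variation inequality at the points which do carry it. Along an edge this inequality holds only on average over the arc of normals. In section 3.3 we show that the average suffices for (\ref{key}), because the mean curvature of the edge is a concave function on that arc. Section 4 treats the equality case.

\section{Preliminaries}

Let $N$ be a Riemannian manifold of dimension $m+1$, and let $C\subset N$ be compact, connected and locally convex. We call $C$ a {\it body} if it has interior points. We shall need two cases: $N=M$, and $N$ a hypersurface of $M$. In the first case $C$ is convex \cite[II.4.14]{BH}.

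Let $\N=\N(C)$ be the set of pairs $(x,\nu)$, where $\nu$ is an outer unit normal of $C$ at $x$, and put $\Pi(x,\nu)=x$. We recall some standard facts (see \cite{W,Z}). For small $\varepsilon>0$ the parallel set $C^\varepsilon=\{\dist(\cdot,C)\leq\varepsilon\}$ has $C^{1,1}$ boundary, and the geodesic flow carries $\N(C)$ onto $\N(C^\varepsilon)$. So $\N$ is a compact Lipschitz $m$-submanifold of the unit tangent bundle, which we endow with the Sasaki metric.

A pair is {\it regular} if $\N$ has a tangent space there, and almost every pair is regular. In terms of horizontal and vertical parts, the tangent space has a basis
\[
(\cos\alpha_i\,e_i,\ \sin\alpha_i\,e_i),\qquad 0\leq\alpha_i\leq\pi/2,
\]
where $e_1,\dots,e_m$ is an orthonormal basis of $\nu^\perp$. The numbers $\kappa_i=\tan\alpha_i\in[0,\infty]$ are the {\it curvatures} of the pair. If the normal cone at $x$ has dimension $d+1$, at least $d$ of them are infinite. We put
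\[
s_k=\sum_{|I|=k}\ \prod_{i\in I}\sin\alpha_i\prod_{i\notin I}\cos\alpha_i
\]
and
\[
\A(C)=\int_\N s_0,\qquad \M(C)=\int_\N s_1,\qquad \G(C)=\int_\N s_m .
\]
All integrals over $\N$ are taken with respect to the Hausdorff measure $\Ha^m$.

The measure $s_k\,d\Ha^m$ is the restriction to $\N$ of a smooth $m$-form on the unit tangent bundle, namely the form which induces $\sigma_k\,dA$ on smooth hypersurfaces. It follows that {\it $\A$, $\M$ and $\G$ are continuous for the Hausdorff distance on compact convex subsets of $M$}. Indeed, if $C_i\to C$, then $\partial C_i^\varepsilon\to\partial C^\varepsilon$ in $C^1$ with uniform $C^{1,1}$ bounds, so that $\N(C_i)\to\N(C)$ as currents of bounded mass. In particular, for a body in $M$ these three quantities are those attached to $\partial C$ in the introduction.

Let $C$ be a body and $x_0\in\partial C$. A vector $X$ at $x_0$ is {\it strictly inward} if $\langle X,\nu\rangle<0$ for all normals $\nu$ at $x_0$. By a {\it chart} at $x_0$ we mean coordinates $(y,z)\in\R^m\times\R$, obtained from normal coordinates centered at $x_0$ by a linear change, such that $\partial_z$ is strictly inward at $x_0$. Near $x_0$ we have $C=\{z\geq u(y)\}$ with $u$ Lipschitz.

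The second fundamental form of a smooth graph $z=f(y)$ is a positive multiple of $D^2f-Q(y,f,Df)$, where
\[
Q(y,z,p)(e,e)=\sum_ip_i\Gamma^i(\hat e,\hat e)-\Gamma^z(\hat e,\hat e),\qquad \hat e=(e,p\cdot e),
\]
and $\Gamma^i,\Gamma^z$ are the Christoffel symbols at $(y,z)$. Note that
\begin{equation}\label{Q0}
Q(0,0,p)=0\quad\text{for all }p.
\end{equation}

For each $(x,\nu)\in\N$, the hypersurface $\exp_x(\nu^\perp)$ supports $C$ near $x$, and its second fundamental form vanishes at $x$. Hence $u$ is semiconvex: $u+\eta|y|^2$ is convex for some $\eta>0$. Over the chart, $\N$ is the graph of the subdifferential of $u$. For a convex function this graph is a uniformly Lipschitz graph over the variable $y+p$. Therefore the measures $s_k\,d\Ha^m$ are weakly continuous, with locally bounded mass, under uniform convergence of uniformly Lipschitz and uniformly semiconvex functions. This allows us to compute by mollification.

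For $c>0$, let $Z_c$ be the compact set of points $x\in\partial C$ which have a unit normal $\nu$ such that
\[
\langle\exp_x^{-1}x',\nu\rangle\leq-c\,\dist(x,x')^2\quad\text{for all }x'\in C\text{ with }\dist(x,x')<c.
\]
A point is {\it curved} if it lies in $Z_c$ for some small $c>0$.

\begin{proposition}\label{support}
Let $(x,\nu)$ be a regular pair with $s_m>0$, and let $0<b_i<\kappa_i$. Let $P$ be a smooth hypersurface through $x$ which has there normal $\nu$, principal directions $e_i$ and principal curvatures $b_i$. Then, near $x$, the set $C$ lies on the side of $P$ opposite to $\nu$. In particular $x$ is curved.
\end{proposition}

\begin{proof}
Let $d$ be the signed distance to $P$, let $\varepsilon$ be small, and put $x_\varepsilon=\exp_x(\varepsilon\nu)$. The hypersurfaces $\partial C^\varepsilon$ and $\{d=\varepsilon\}$ are tangent at $x_\varepsilon$, and the first is twice differentiable there. By Riccati comparison its shape operator is strictly larger than that of the second. So $d\leq\varepsilon$ on $C^\varepsilon$ near $x_\varepsilon$. If $x'\in C$ is close to $x$, the point $\exp_{x'}(\varepsilon\nabla d)$ lies in $C^\varepsilon$ and is close to $x_\varepsilon$. The value of $d$ there is $d(x')+\varepsilon$. Thus $d(x')\leq0$.
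\end{proof}

Next we describe the edges.

\begin{proposition}\label{edges}
Let $C\subset M^{n+1}$ be a body, and let $E$ be the set of points with more than one unit normal. Then $E$ is a disjoint union of Borel sets $E_0,E_1,E_2,\dots$ with the following properties.
\begin{enumerate}[\rm(a)]
\item At almost every pair over $E_0$, at least two curvatures are infinite.
\item For $i\geq1$, the set $E_i$ lies in a $C^2$ submanifold $S_i$ of dimension $n-1$. The unit normals of $C$ at $x\in E_i$ form an arc $\nu_\tau$, $0\leq\tau\leq\theta(x)$, of the normal circle of $S_i$, parametrized by arc length. The corresponding shape operators $B_\tau$ of $S_i$ are nonnegative, and over $E_i$
\begin{equation}\label{edgeformula}
s_k\,d\Ha^n=\sigma_{k-1}(B_\tau)\,d\tau\,d\Ha^{n-1}(x),\qquad k\geq1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By a theorem of Alberti \cite{A}, the set where the subdifferential of a convex function on $\R^{n+1}$ has dimension at least two is covered, up to an $\Ha^{n-1}$-null set, by countably many $C^2$ submanifolds of dimension $n-1$. In a chart, the map $(y,z)\mapsto(y,z+\eta|y|^2)$ makes $C$ convex in the Euclidean sense. Applying the theorem to its distance function, we find submanifolds $S_i$ covering $\Ha^{n-1}$-almost all of $E$.

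Over an $\Ha^{n-1}$-null set, $d\Pi$ has rank at most $n-2$ almost everywhere. This follows from the coarea formula for the compositions of $\Pi$ with the coordinate projections onto $\R^{n-1}$. So any Borel null subset of $E$ may be put into $E_0$.

At a density point of $E\cap S_i$ in $S_i$, all normals of $C$ are orthogonal to $S_i$, and so they form an arc. Over such points $\N$ is contained in the unit normal bundle of $S_i$, which is a $C^1$ manifold of dimension $n$. The tangent spaces of the two agree almost everywhere on this common part. Hence the curvatures are $\infty$ and the eigenvalues of $B_\tau$. This gives (\ref{edgeformula}), and it shows that $B_\tau\geq0$ on the whole arc for almost every $x$. We finish by making the sets disjoint and moving the exceptional points to $E_0$.
\end{proof}

The averaging over these arcs will rest on an elementary estimate.

\begin{proposition}\label{concave}
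Let $h\geq0$ be concave on $[0,\theta]$, $\theta>0$, and suppose that $2\int_0^\theta h^2\leq\int_0^\theta h$. Then $n\int_0^\theta h^{n-1}\leq\theta$ for every integer $n\geq2$, with strict inequality if $n\geq3$.
\end{proposition}

\begin{proof}
Denote averages over $[0,\theta]$ by a bar. From $2\,\overline{h^2}\leq\overline h\leq(\overline{h^2})^{1/2}$ we get $\overline{h^2}\leq1/4$ and $\overline h\leq1/2$. This proves the case $n=2$. Berwald's inequality \cite{B} says that, for a nonnegative concave function on an interval, $((p+1)\overline{h^p})^{1/p}$ is nonincreasing in $p>0$. So for $n\geq3$,
\[
\big(n\,\overline{h^{n-1}}\big)^{1/(n-1)}\leq\big(3\,\overline{h^2}\big)^{1/2}\leq\sqrt3/2<1. \qedhere
\]
\end{proof}

\section{Proof of the inequalities}

In sections 3.1 and 3.2, $C$ is a body in an arbitrary Riemannian manifold $N^{m+1}$.

\subsection{Inward variations which preserve convexity}

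Fix a chart, and let $U_r=\{|y|<r\}$. For a continuous function $\phi(y)$ with small compact support we write
\[
I_k(\phi)=\int_\N\phi\,|\langle\partial_z,\nu\rangle|\,s_k ,
\]
the integral being taken over the chart.

In a curved space, linear interpolation between two convex graphs need not be convex. By (\ref{Q0}), it is convex if one of the graphs is uniformly convex and the chart is small.

\begin{lemma}\label{variation}
Given the chart and $c,L>0$, the following holds for all sufficiently small $r$. Let $w$ be an $L$-Lipschitz function on $U_r$ such that $w-c|y|^2$ is convex and $\phi=(w-u)^+$ has compact support in $U_r$. Let $C_t\subset C$ be obtained by replacing $u$ with $u+t\phi$. Then $C_t$ is a locally convex body for small $t\geq0$, and at $t=0$ the right derivatives are
\begin{equation}\label{first}
\begin{gathered}
\frac{d}{dt}\vol(C_t)=-I_0(\phi),\qquad \frac{d}{dt}\A(C_t)=-I_1(\phi),\\
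\frac{d}{dt}\M(C_t)=-2I_2(\phi)+\int_\N\phi\,|\langle\partial_z,\nu\rangle|\Ric(\nu,\nu)\,s_0 .
\end{gathered}
\end{equation}
\end{lemma}

We call such functions $\phi$ {\it admissible}.

\begin{proof}
Put $u_t=u+t\phi=\max\{u,(1-t)u+tw\}$. We claim that at each point $y$ the function $u_t$ is touched from below by a smooth function $f$ with
\begin{equation}\label{supp}
D^2f\geq Q(y,f,Df)\quad\text{at }y.
\end{equation}
There is a smooth function $a$ touching $u$ from below at $y$, with $D^2a=Q(y,a,Da)$ at $y$. If $\phi(y)=0$ we take $f=a$. Otherwise, let $b$ be a quadratic polynomial touching $w$ from below at $y$, with $D^2b=2c\,\mathrm{Id}$, and take $f=(1-t)a+tb$. At $y$ we have $|a|+|b|=O(r)$, while $Da$ and $Db$ are bounded. By (\ref{Q0}), both $Q$ and $\partial_pQ$ are $O(r)$ at the points involved. Therefore
\begin{align*}
D^2f-Q(y,f,Df)&=2tc\,\mathrm{Id}+(1-t)Q(y,a,Da)-Q(y,f,Df)\\
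&\geq t\,(2c-O(r))\,\mathrm{Id},
\end{align*}
which proves the claim.

Now let $(y(\tau),z(\tau))$, $|\tau|\leq\ell$, be a unit speed geodesic in the chart with ends in $C_t$, and put $\psi=u_t(y)-z$. If $f$ satisfies (\ref{supp}) at $y(\tau_0)$ and $\psi_f=f(y)-z$, the geodesic equation gives
\[
\psi_f''\geq-c_1(|\psi_f|+|\psi_f'|)\quad\text{at }\tau_0,
\]
with a uniform constant $c_1$. Choose $\Lambda>0$ with $\Lambda^2>c_1(1+2\Lambda)$, and let $\ell<1/\Lambda$. If $\psi$ were positive somewhere, $\psi/\cos(\Lambda\tau)$ would have a positive interior maximum at some $\tau_0$. At that point $\psi_f''\leq-\Lambda^2\psi_f$ and $|\psi_f'|\leq2\Lambda\psi_f$, which is a contradiction. So $C_t$ is locally convex. It is clearly connected for small $t$.

For a smooth hypersurface moving with compactly supported outward speed $v$, the enclosed volume, the area and the total mean curvature have derivatives
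\[
\int v,\qquad\int v\,\sigma_1,\qquad\int v\,(2\sigma_2-\Ric(\nu,\nu)).
\]
Apply this to the mollifications of $u_t$, localizing the three quantities by a cutoff function equal to $1$ near the support of $\phi$, and integrate in $t$. The functions $u_t$ are uniformly Lipschitz and uniformly semiconvex. So the integrated identities pass to the limit, and their integrands are continuous in $t$. Differentiating at $t=0$ gives (\ref{first}).
\end{proof}

\subsection{Consequences of the variational inequality}

\begin{lemma}\label{EL}
Let $j\in\{1,2\}$, $j\leq m$, and $\lambda>0$. Suppose that
\begin{equation}\label{hyp}
I_j(\phi)\leq\lambda I_{j-1}(\phi)
\end{equation}
for every chart and every admissible $\phi$. Then:
\begin{enumerate}[\rm(a)]
\item If $Z$ is a Borel set of curved points and $X$ is a bounded Borel vector field on $Z$ with $\langle X,\nu\rangle\leq0$ for all normals $\nu$, then
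\[
\int_{\Pi^{-1}(Z)}|\langle X,\nu\rangle|\,(s_j-\lambda s_{j-1})\leq0 .
\]
\item We have $s_j\leq\lambda s_{j-1}$ almost everywhere over the curved points which have a unique unit normal.
\item At a regular pair with $s_m>0$, at most $j-1$ curvatures are infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By dominated convergence we may assume that $Z\subset Z_c$ for some $c$. Fix a chart, and write $y_x$ for the $y$-coordinate of $x$. By the definition of $Z_c$ and by (\ref{Q0}), there is $c'>0$ with the following property. For all small $r$, and all points $x\in Z_c$ of the graph over $U_r$,
\[
u(y)\geq u(y_x)+p_x\cdot(y-y_x)+2c'|y-y_x|^2\quad\text{on }U_r,
\]
with uniformly bounded vectors $p_x$. Suppose first that $Z$ is a compact set of such points, and put
\[
w_\varepsilon(y)=\varepsilon+\sup_{x\in Z}\big\{u(y_x)+p_x\cdot(y-y_x)+c'|y-y_x|^2\big\}.
\]
Then $w_\varepsilon-c'|y|^2$ is convex, and
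\[
w_\varepsilon(y)-u(y)\leq\varepsilon-c'\min_{x\in Z}|y-y_x|^2,
\]
with equality at the points $y_x$. So $\phi_\varepsilon=(w_\varepsilon-u)^+$ is admissible for small $\varepsilon$, and $\phi_\varepsilon/\varepsilon$ converges boundedly to the characteristic function of $Z$. Thus (\ref{hyp}) gives the assertion for $X=\partial_z$. By inner regularity it extends to Borel subsets of $Z_c$ in this neighborhood.

Next let $X$ be strictly inward, and let $\delta>0$. Every strictly inward vector is the value of $\partial_z$ at the center of some chart. So we can split $Z$ into countably many Borel pieces, each lying in a neighborhood as above and satisfying $|X-\partial_z|<\delta$. Summing over the pieces and letting $\delta\to0$ proves the assertion for $X$. Finally, a general $X$ becomes strictly inward after adding an arbitrarily small multiple of a fixed continuous strictly inward field.

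(b) Over these points $\Pi$ is injective. It suffices to take $X=-\nu$ in (a), with $Z$ an arbitrary Borel set of such points.

(c) Suppose that $j$ curvatures are infinite at such a pair $(x_0,\nu)$, and take a chart at $x_0$. Let $\Lambda>1$ be arbitrary. By Proposition \ref{support} there is a quadratic polynomial $w_0$ with $w_0(0)=u(0)$ and $w_0<u$ on a punctured neighborhood of $0$, such that $D^2w_0$ is positive definite and has $j$ eigenvalues larger than $\Lambda$. Put $w=w_0+\varepsilon$. On a small $U_r$, and for small $\varepsilon>0$, the function $\phi=(w-u)^+$ is admissible and nonzero.

We compute with a mollification of $u$, keeping the names $u$ and $\phi=(w-u)^+$. Let $v=u+\eta|y|^2$, which is convex. The shape operator of the graph has the form $G(D^2v+F)$, where $G$ is uniformly positive definite and bounded, and $F$ is bounded. Therefore
\begin{equation}\label{crude}
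I_j(\phi)-\lambda I_{j-1}(\phi)\geq\int\phi\Big(c_2\,\sigma_j(D^2v)-c_3\sum_{i<j}\sigma_i(D^2v)\Big)dy,
\end{equation}
with $c_2,c_3>0$ independent of $\Lambda$, $r$, $\varepsilon$ and the mollification.

The tensors $T_0=\mathrm{Id}$ and $T_1=(\Delta v)\,\mathrm{Id}-D^2v$ are nonnegative and divergence free. For $T=T_0$ or $T=T_1$, integration by parts gives
\[
\int\phi\,\tr\big(T(D^2v-D^2w)\big)\geq\int\phi\,\tr\big(TD^2(u-w)\big)=\int T(D\phi,D\phi)\geq0.
\]
With $T_0$ this yields $\int\phi\,\Delta v\geq\Lambda\int\phi$. If $j=2$, then $(\Delta w)\,\mathrm{Id}-D^2w\geq\Lambda\,\mathrm{Id}$, and with $T_1$ we also get
\[
2\int\phi\,\sigma_2(D^2v)\geq\int\phi\,\tr\big(((\Delta w)\,\mathrm{Id}-D^2w)D^2v\big)\geq\Lambda\int\phi\,\Delta v .
\]
In both cases, for large $\Lambda$ the right side of (\ref{crude}) is at least $\int\phi$. Removing the mollification, we contradict (\ref{hyp}).
\end{proof}

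\subsection{The total curvature of a minimizer}

We return to the Cartan--Hadamard manifold $M^{n+1}$.

\begin{proposition}\label{main}
Let $C\subset M$ be a compact convex set with $\A(C)>0$ which minimizes $\M-\Phi(\A)$ among its nonempty compact convex subsets. Suppose that $\Phi$ is differentiable at $\A(C)$, with derivative $(n-1)\kappa>0$. Then
\begin{equation}\label{GM}
n\,\G(C)\leq\kappa^{n-1}\M(C).
\end{equation}
If $n\geq3$ and equality holds, then $C$ is a body, and at almost every pair with $s_1>0$ all curvatures are equal to $\kappa$.
\end{proposition}

\begin{proof}
We scale the metric so that $\kappa=1$.

{\it Case 1: $C$ is a body.} The sets $C_t$ of Lemma \ref{variation} are competitors. Since $\Ric\leq0$, formula (\ref{first}) gives $2I_2(\phi)\leq(n-1)I_1(\phi)$. So Lemma \ref{EL} applies with $j=2$ and $\lambda=(n-1)/2$.

With the notation of Proposition \ref{edges}, let $\N_1$ be the set of regular pairs with $s_n>0$ and $x\notin E$. Let $\N_2$ be the set of all pairs over curved points of $\bigcup_{i\geq1}E_i$. By Proposition \ref{support}, Proposition \ref{edges}(a) and Lemma \ref{EL}(c),
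\begin{equation}\label{rest}
s_n=0\quad\text{almost everywhere outside }\N_1\cup\N_2 .
\end{equation}

Almost everywhere on $\N_1$ we have $2s_2\leq(n-1)s_1$, all curvatures are positive, and at most one is infinite. Suppose that all are finite, and put $p_k=\sigma_k/\binom nk$. Then $p_2\leq p_1$. By Newton's inequalities $p_{k+1}/p_k$ is nonincreasing in $k$, so $p_n\leq p_1$. Suppose instead that $\kappa_n=\infty$. Then $2(\kappa_1+\dots+\kappa_{n-1})\leq n-1$, and
\[
s_n/s_1=\kappa_1\cdots\kappa_{n-1}\leq2^{1-n}\leq1/n .
\]
In either case
\begin{equation}\label{N1}
n\,s_n\leq s_1\quad\text{almost everywhere on }\N_1 .
\end{equation}
For $n\geq3$, equality at a pair forces $\kappa_1=\dots=\kappa_n=1$.

Now let $x\in E_i$, $i\geq1$, be curved, and put $h(\tau)=\tr B_\tau/(n-1)\geq0$. Since $B_\tau$ is linear in $\nu_\tau$, there is a vector $X(x)$, normal to $S_i$, such that $h(\tau)=-\langle X,\nu_\tau\rangle$. In particular $h''=-h$, so $h$ is concave. We use this field in Lemma \ref{EL}(a), on arbitrary Borel sets of curved points of $E_i$ on which it is bounded. By (\ref{edgeformula}) we obtain
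\[
\int_0^{\theta(x)}h\,(2h-1)\,d\tau\leq0
\]
for $\Ha^{n-1}$-almost every such $x$. Proposition \ref{concave} then gives
\[
n\int_0^{\theta(x)}\det B_\tau\,d\tau\leq n\int_0^{\theta(x)}h^{n-1}d\tau\leq\theta(x).
\]
Integrating in $x$ and using (\ref{edgeformula}) again, we find
\begin{equation}\label{N2}
n\int_{\N_2}s_n\leq\int_{\N_2}s_1 .
\end{equation}
For $n\geq3$ this is strict unless the right side vanishes. Now (\ref{rest}), (\ref{N1}) and (\ref{N2}) give (\ref{GM}), together with the statement about equality.

{\it Case 2: $C$ has empty interior.} The relative interior of $C$ is a totally geodesic submanifold whose closure is $C$ \cite[Theorem 1.6]{CG}. Its dimension is $n$, because $\A(C)>0$. Take a relative interior point $p$, and let $N=\exp_p(T_pC)$. This is a smooth hypersurface of $M$ in which $C$ is a body. Its unit normal $\xi$ satisfies $\nabla\xi=0$ at the points of $C$. We mark with a tilde the quantities computed in $N$.

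The unit normals of $C$ in $M$ are $\pm\xi$ and the vectors $\cos\tau\,\xi+\sin\tau\,\tilde\nu$, where $0<\tau<\pi$ and $(x,\tilde\nu)\in\tilde\N$. At the former all curvatures vanish almost everywhere. At the latter they are $\infty$ and $\tilde\kappa_i\sin\tau$, so that
\[
s_k\,d\Ha^n=\sin^{k-1}\tau\;\tilde s_{k-1}\,d\tau\,d\Ha^{n-1},\qquad k\geq1 .
\]
Hence
\begin{equation}\label{flat}
\begin{gathered}
\A(C)=2\,\widetilde{\vol}(C),\qquad\M(C)=\pi\tilde\A(C),\\
\G(C)=\tilde\G(C)\int_0^\pi\sin^{n-1}\tau\,d\tau .
\end{gathered}
\end{equation}

Apply Lemma \ref{variation} in $N$. Since $C$ is totally geodesic, the resulting sets $C_t\subset C$ are convex in $M$, and they also satisfy (\ref{flat}). Minimality gives $\pi\tilde I_1(\phi)\leq2(n-1)\tilde I_0(\phi)$. So Lemma \ref{EL} applies in $N$ with $j=1$. At almost every pair with $\tilde s_{n-1}>0$, the curvatures are therefore finite, the normal is unique, and the average of the $\tilde\kappa_i$ is at most $2/\pi$. Thus $\tilde\G\leq(2/\pi)^{n-1}\tilde\A$.

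The function $h(\tau)=\frac2\pi\sin\tau$ is concave on $[0,\pi]$ and satisfies $2\int h^2=\int h$. By (\ref{flat}) and Proposition \ref{concave},
\[
n\,\G(C)\leq n\,\tilde\A(C)\int_0^\pi h^{n-1}d\tau\leq\pi\tilde\A(C)=\M(C),
\]
and the last inequality is strict if $n\geq3$.
\end{proof}

We can now prove (\ref{profile}). Put
\[
\Phi(a)=n\left(\int_0^ag^{1/(n-1)}\right)^{(n-1)/n}.
\]
Then $\Phi(0)=0$, and for $a>0$
\begin{equation}\label{ODE}
\left(\frac{\Phi'(a)}{n-1}\right)^{n-1}\Phi(a)=n\,g(a).
\end{equation}
Passing to parallel sets and using continuity, we see that $\G\geq g(\A)$ holds for all compact convex sets.

Let $\Omega$ be the body bounded by $\Gamma$. Its nonempty compact convex subsets form a compact space for the Hausdorff distance. So $\M-\Phi(\A)$ attains its minimum there, at some set $C$. Suppose that the minimum is negative. Then $a=\A(C)>0$, and Proposition \ref{main} and (\ref{ODE}) give
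\[
n\,g(a)\leq n\,\G(C)\leq\left(\frac{\Phi'(a)}{n-1}\right)^{n-1}\M(C)<\left(\frac{\Phi'(a)}{n-1}\right)^{n-1}\Phi(a)=n\,g(a).
\]
This contradiction shows that {\it $\M\geq\Phi(\A)$ for every compact convex set}, which proves (\ref{profile}). For $g\equiv\omega_n$ it is (\ref{Mink}).

Theorem \ref{Th1} follows from Theorem \ref{Th2} and the next result.

\begin{theorem}[{\cite[Theorem 1.1]{T}}]\label{ThT}
Let $M^{n+1}$ be a Cartan--Hadamard manifold which has dimension four, or is symmetric, or is locally conformally flat. Then $\G(\Gamma)\geq\omega_n$ for every convex hypersurface $\Gamma\subset M$.
\end{theorem}

\section{The equality case}

It remains to prove the last assertion of Theorem \ref{Th2}. Flat balls clearly give equality. Conversely, let $n\geq3$, assume that (\ref{TC}) holds in $M$, and let $\Gamma=\partial\Omega$ give equality in (\ref{Mink}). We scale so that $\A(\Omega)=\omega_n$ and $\M(\Omega)=n\omega_n$.

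By section 3.3, $\Omega$ minimizes $\M-\Phi(\A)$ for $g\equiv\omega_n$, and the corresponding constant is $\kappa=1$. So
\[
n\omega_n\leq n\,\G(\Omega)\leq\M(\Omega)=n\omega_n ,
\]
and equality holds in Proposition \ref{main}. Hence $s_1=ns_0$ almost everywhere on $\{s_1>0\}$. Since $\M=n\A$, this identity holds almost everywhere on $\N$.

The formulas (\ref{first}) for volume and area are also valid for smooth $\phi$ of either sign, because their proof uses only semiconvexity. So in every chart $u$ is a Lipschitz weak solution of the constant mean curvature equation, and is therefore smooth. By Proposition \ref{main}, all principal curvatures of $\Gamma$ are equal to $1$.

Consider the maps $f_t(x)=\exp_x(-t\nu)$, $x\in\Gamma$. Let $[0,t_*)\subset[0,1)$ be the largest interval on which $f_t$ is an immersion with positive definite shape operator $A_t$. By a theorem of Alexander \cite{Ax}, a closed connected immersed hypersurface of dimension at least two with positive definite shape operator in a Cartan--Hadamard manifold is embedded and convex. Thus $\G(f_t(\Gamma))\geq\omega_n=\G(\Gamma)$ for $t<t_*$.

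On the other hand, let $R_t\leq0$ be the Jacobi operator along the normal geodesics. Then $A_t'=A_t^2+R_t$, and the area element $d\mu_t$ of $f_t$ has derivative $-(\tr A_t)\,d\mu_t$. So
\[
\frac d{dt}\,\G(f_t(\Gamma))=\int_\Gamma\tr(A_t^{-1}R_t)\det A_t\,d\mu_t\leq0 .
\]
It follows that $R_t=0$ for $t<t_*$. Hence $A_t=(1-t)^{-1}\mathrm{Id}$, and $df_t$ is $1-t$ times parallel transport. This forces $t_*=1$, and $f_1$ is constant, with value $o$ say. Therefore $\Omega$ is the geodesic ball of radius $1$ about $o$. The Jacobi operator vanishes along all its radii, so $\exp_o$ is an isometry from the Euclidean unit ball onto $\Omega$. This completes the proofs of Theorems \ref{Th2} and \ref{Th1}.

\begin{thebibliography}{GS2}

\bibitem[A]{A} G. Alberti, {\it On the structure of singular sets of convex functions}, Calc. Var. Partial Differential Equations {\bf 2} (1994), 17--27.

\bibitem[Ax]{Ax} S. Alexander, {\it Locally convex hypersurfaces of negatively curved spaces}, Proc. Amer. Math. Soc. {\bf 64} (1977), 321--325.

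\bibitem[Al]{Al} F. Almgren, {\it Optimal isoperimetric inequalities}, Indiana Univ. Math. J. {\bf 35} (1986), 451--547.

\bibitem[B]{B} L. Berwald, {\it Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen}, Acta Math. {\bf 79} (1947), 17--37.

\bibitem[BH]{BH} M. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, {\it On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. {\bf 96} (1972), 413--443.

\bibitem[G1]{G1} M. Ghomi, {\it Isoperimetric and total curvature inequalities in Cartan--Hadamard manifolds with nullity}, arXiv:2605.24638.

\bibitem[G2]{G2} M. Ghomi, {\it Total curvature and isoperimetric inequalities in pinched Cartan--Hadamard manifolds}, arXiv:2608.12020.

\bibitem[GS1]{GS1} M. Ghomi and J. Spruck, {\it Total curvature and the isoperimetric inequality in Cartan--Hadamard manifolds}, J. Geom. Anal. {\bf 32} (2022).

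\bibitem[GS2]{GS2} M. Ghomi and J. Spruck, {\it Minkowski inequality in Cartan--Hadamard manifolds}, Int. Math. Res. Not. (2023).

\bibitem[GL]{GL} P. Guan and J. Li, {\it The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. {\bf 221} (2009), 1725--1732.

\bibitem[Ho]{Ho} F. Hong, {\it Sharp Minkowski-type inequality in Cartan--Hadamard $3$-spaces}, arXiv:2603.19646.

\bibitem[Kl]{Kl} B. Kleiner, {\it An isoperimetric comparison theorem}, Invent. Math. {\bf 108} (1992), 37--47.

\bibitem[Mi]{Mi} H. Minkowski, {\it Volumen und Oberfl\"ache}, Math. Ann. {\bf 57} (1903), 447--495.

\bibitem[T]{T} {\it Total curvature, Thom forms, and the ABP method in Cartan--Hadamard manifolds}, preprint, arXiv:2612.42291.

\bibitem[W]{W} R. Walter, {\it On the metric projection onto convex sets in Riemannian spaces}, Arch. Math. {\bf 25} (1974), 91--98.

\bibitem[Z]{Z} M. Z\"ahle, {\it Integral and current representation of Federer's curvature measures}, Arch. Math. {\bf 46} (1986), 557--567.

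\end{thebibliography}

\end{document}
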